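\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}{Corollary}
\renewcommand{\theMainCorollary}{\Alph{MainCorollary}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{setupT}{Setup for Section~\ref{sec.traces}}
\newtheorem*{setupF}{Setup for Section~\ref{sec.four}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\ssl}{SL}

\begin{document}
\title{Rigidity of simple groups of Morley rank $4$}
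\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite Morley rank, bad group, outer automorphism, central extension}
\subjclass[2020]{Primary 20F11; Secondary 03C60}
\begin{abstract}
We prove that every connected definable group of automorphisms of a simple group of Morley rank $4$ is inner, and that every definable perfect central extension has finite center unless the group has prime exponent. Along the way, we show that a generic pair of elements carries four independent conjugacy invariants. This shortens the list of possible connected groups of Morley rank $5$. Whether a simple group of Morley rank $4$ exists remains open.
\end{abstract}
\maketitle

\section{Introduction}

The Algebraicity Conjecture of Cherlin and Zilber predicts that an infinite simple group of finite Morley rank is algebraic. Throughout, rank means Morley rank. Fr\'econ \cite{Fr18} settled the conjecture in rank $3$, so the first open case is rank $4$, where it says that there is no simple group at all. Wiscons \cite{Wi16} showed that a simple group of rank $4$ would be a bad group whose proper definable subgroups have rank at most $1$.

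We do not succeed in eliminating these groups. We address instead the question of how they can occur inside larger groups, which arises in any inductive analysis. There are two standard questions about a simple group in this role: does it have outer automorphisms, and does it have perfect central extensions with infinite center? Fr\'econ \cite{Fr10} proved that connected definable automorphism groups of a minimal connected simple group are inner, provided that the Weyl group is nontrivial. Alt\i nel and Cherlin \cite{AC99} proved that perfect central extensions of finite Morley rank of simple algebraic groups have finite center. Neither result applies to bad groups. Accordingly, the description of the nonsolvable connected groups of rank $5$ by Deloro and Wiscons \cite{DW18} leaves room for both kinds of extension of a simple group of rank $4$.

Our main result excludes the first kind, and it excludes the second outside of prime exponent. A group is \textit{quasisimple} if it is perfect and its central quotient is simple.

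\begin{MainTheorem}\label{thm.A}
Let $G$ be a simple group of Morley rank $4$.
\begin{enumerate}
\item Every connected definable group of automorphisms of $G$ consists of inner automorphisms.
\item The inner automorphisms have finite index in the group of all automorphisms of $G$, definable or not, that preserve each conjugacy class.
\item Let $H$ be a quasisimple group of finite Morley rank with $H/Z(H)=G$. Then either $Z(H)$ is finite, or $G$ has prime exponent $p$ and $Z^\circ(H)$ is an elementary abelian $p$-group.
\end{enumerate}
\end{MainTheorem}

The first two parts come from a statement that holds in every rank.

\begin{MainTheorem}\label{thm.B}
Let $G$ be an infinite simple group of finite Morley rank $n$ whose proper definable subgroups have rank at most $1$. If $x$ and $y$ are independent generic elements of $G$, then the conjugacy classes of
\[x,\qquad y,\qquad xy^{-1},\qquad yx^{-1}y,\]
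regarded as imaginary elements, are independent and each of rank $1$. Moreover, every definable group of automorphisms of $G$ has rank at most $2n-4$.
\end{MainTheorem}

Applied to the inner automorphisms, the last assertion gives $n\ge 4$, which is Fr\'econ's theorem. The first assertion should be compared with the classical situation in $\ssl_2$, where the traces of the first three words determine the trace of every word in $x$ and $y$.

Our arguments build on Fr\'econ's proof and on its reworking by Poizat and Wagner \cite{PW16,Wa17}. Two ideas are taken from there. The first is that a large nongeneric set that is symmetric about its generic points produces an involutive automorphism; Lemma~\ref{lem.reflection} is a version of this for types. The second is that the fibers of the commutator map contain cosets of centralizers; this appears in Lemma~\ref{lem.commutator}. We use these ideas to obtain rank inequalities which become equalities when $n=4$. The equality for conjugacy invariants leaves no room for outer automorphisms. The equality for commutators shows that, in a central extension where the Borel subgroups lift to abelian groups, a generic element has finitely many distinguished lifts. From these lifts we construct a subgroup of rank $4$ covering $G$.

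Here are two consequences. We write $F^\circ(H)$ for the connected Fitting subgroup of $H$, and $*$ denotes a central product.

\begin{MainCorollary}\label{cor.A}
If a connected group $H$ of finite Morley rank has a definable normal subgroup $G$ that is simple of rank $4$, then $H=G\times C_H(G)$.
\end{MainCorollary}

\begin{MainCorollary}\label{cor.B}
Let $H$ be a connected nonsolvable group of Morley rank $5$ with no definable section of the form $\psl_2$. Then one of the following holds:
\begin{enumerate}
\item $H$ is quasisimple with finite center;
\item $H=F^\circ(H)*H'$ with $F^\circ(H)$ of rank $1$ and $H'$ quasisimple of rank $4$;
\item $H$ is quasisimple of bounded exponent with center of rank $1$.
\end{enumerate}
\end{MainCorollary}

\section{Preliminaries}

Our references for groups of finite Morley rank are \cite{BN94} and \cite{Po87}. For independence and canonical bases, see \cite{Pi96}.

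\subsection{Ranks of types}
All groups and actions under discussion are definable in one ambient group of finite Morley rank, which may carry additional structure. We work in a sufficiently saturated elementary extension, allow imaginary elements, and name the parameters needed to define the given data.

Let $\rk(a/A)$ be the least rank of an $A$-definable set containing $a$. It is $0$ exactly when $a\in\acl(A)$, and it is additive:
\[\rk(a,b/A)=\rk(a/A,b)+\rk(b/A).\]
The tuples $a$ and $b$ are \textit{independent} over $A$ if $\rk(a/A,b)=\rk(a/A)$. In that case $\acl(A,a)\cap\acl(A,b)=\acl(A)$. A \textit{generic pair} in a connected group is a pair of independent generic elements. Any two generic pairs have the same type, and we use this freely to transfer rank computations from one to another.

The following is a standard property of canonical bases.

\begin{fact}[see {\cite[Chapter~1]{Pi96}}]\label{fact.cb}
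If $\rk(a/b)=\rk(a/c)=\rk(a/b,c)$, then $a$ has this same rank over $\acl(b)\cap\acl(c)$.
\end{fact}

A type $p$ over an algebraically closed set $A$ has a unique global extension $\bar p$ of the same rank, and $\bar p$ is invariant under automorphisms fixing $A$. Suppose that an $A$-definable group acts $A$-definably on a set containing the realizations of $p$. The \textit{stabilizer} of $p$ is the subgroup fixing $\bar p$, and it is $A$-definable. When a connected group acts on itself by left or right translation, only the generic type is stabilized by the whole group.

The next lemma is the usual way of finding elements of a stabilizer.

\begin{lemma}\label{lem.stab}
Let $A=\acl(A)$, and let $\Gamma$ be an $A$-definable group acting $A$-definably on a set $X$. Suppose that $\gamma\in\Gamma$ and $x\in X$ are independent over $A$ and that $\rk(\gamma x/A)\le\rk(x/A)$. Then $\delta^{-1}\gamma$ stabilizes $\tp(x/A)$ for every realization $\delta$ of $\tp(\gamma/A)$.
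\end{lemma}
\begin{proof}
Put $p=\tp(x/A)$ and $q=\tp(\gamma x/A)$. We have
\[\rk(\gamma x/A,\gamma)=\rk(x/A,\gamma)=\rk(x/A)\ge\rk(\gamma x/A),\]
so $\gamma x$ is independent from $\gamma$ over $A$. Thus $\gamma\bar p=\bar q$. An automorphism over $A$ sending $\gamma$ to $\delta$ shows that $\delta\bar p=\bar q$ too.
\end{proof}

\subsection{Groups of small rank}

\begin{fact}[\cite{Re75,Ch79}]\label{fact.small}
A connected group of rank $1$ is abelian, and it is divisible or of prime exponent. A connected group of rank $2$ is solvable; if it is nilpotent and nonabelian, then it has bounded exponent.
\end{fact}

\begin{fact}[{\cite[Theorem~A]{Wi16}}]\label{fact.wiscons}
The proper definable subgroups of a simple group of rank $4$ have rank at most $1$.
\end{fact}

We need only the following part of the list of groups of rank $5$.

\begin{fact}[{\cite[Corollary]{DW18}}]\label{fact.five}
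Let $H$ be a connected nonsolvable group of rank $5$ with no definable section of the form $\psl_2$, and put $F=F^\circ(H)$. Then one of the following holds:
\begin{enumerate}
\item $\rk F=1$, and $H=F*H'$ with $H'$ quasisimple of rank $4$;
\item $\rk F=1$, and $H$ is quasisimple;
\item $F=1$, and $H'$ is quasisimple of rank $4$ or $5$.
\end{enumerate}
\end{fact}

\subsection{Bad groups}
A \textit{Borel subgroup} is a maximal definable connected solvable subgroup. The next fact specializes the structure theory of simple bad groups, due to Cherlin, Nesin, Corredor, and Borovik--Poizat.

\begin{fact}[see {\cite[Theorem~13.3]{BN94}} and {\cite[Proposition~3.2]{Wa17}}]\label{fact.bad}
Let $G$ be an infinite simple group of finite Morley rank whose proper definable subgroups have rank at most $1$, and let $B$ be a Borel subgroup. Then
\begin{enumerate}
\item $B$ is abelian of rank $1$, and $B\cap B^g=1$ for $g\notin B$;
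\item the Borel subgroups are conjugate and cover $G$;
\item $G$ has no involutions and no definable automorphisms of order $2$.
\end{enumerate}
\end{fact}

In such a group, the centralizer $C(x)$ of an element $x\ne1$ is the unique Borel subgroup containing $x$. In particular, $C(x)\cap C(y)=1$ whenever $x$ and $y$ do not commute.

\begin{fact}[see {\cite[Lemma~2.2 and the comment after it]{Wa17}}]\label{fact.real}
In a group of finite Morley rank without involutions, no nontrivial element is conjugate to its inverse.
\end{fact}

\section{Conjugacy invariants}\label{sec.traces}

In this section we prove Theorem~\ref{thm.B}.

\begin{setupT}
Let $G$ be an infinite simple group of rank $n$ whose proper definable subgroups have rank at most $1$, and fix a Borel subgroup $B$. By Fact~\ref{fact.small}, $n\ge3$.
\end{setupT}

\subsection{Traces}
By Fact~\ref{fact.bad}, every conjugacy class meets $B$ in exactly one point.

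\begin{definition}
The \textit{trace} $\lambda(x)$ of $x\in G$ is the unique conjugate of $x$ in $B$. For $g\in G$, set
\[X_g=\{x\in G:\lambda(xg)=\lambda(x)\}.\]
\end{definition}

The trace of $x$ is interdefinable with the conjugacy class of $x$. Nontrivial classes have rank $n-1$ and degree $1$, so the trace of a generic element has rank $1$.

\begin{lemma}\label{lem.bisector}
If $g\ne1$, then $\rk X_g\le n-1$.
\end{lemma}
\begin{proof}
The elements $g$ for which $X_g$ is generic form a subgroup, because $G$ is connected and translation preserves genericity. This subgroup is normal, since $X_{g^h}=(X_g)^h$. Suppose that it is all of $G$, and take a generic pair $(x,g)$. Then $x$ and $xg$ are independent and have the same trace, so $\lambda(x)\in\acl(\emptyset)$. This is false, and therefore the subgroup is trivial.
\end{proof}

\begin{lemma}\label{lem.three}
If $(x,y)$ is a generic pair, then $\rk\bigl(\lambda(x),\lambda(y),\lambda(xy^{-1})\bigr)=3$.
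\end{lemma}
\begin{proof}
The first two traces are independent. Put $A=\acl(\lambda(x),\lambda(y))$, and suppose that $\lambda(xy^{-1})\in A$. Over $A$, the elements $x$ and $y$ are independent of rank $n-1$, while $xy^{-1}$ has rank at most $n-1$. Apply Lemma~\ref{lem.stab} to the action $\gamma\cdot t=t\gamma^{-1}$ of $G$ on itself. Since $y$ is not algebraic over $A$, the stabilizer of $p=\tp(x/A)$ is nontrivial.

Now $p$ is the unique generic type of the class $x^G$. Thus $\bar p$ is invariant under conjugation, and its stabilizer is normal. By simplicity the stabilizer is $G$, so $x$ is generic over $A$. This is a contradiction.
\end{proof}

\subsection{Reflections}
The map $s_z\colon t\mapsto zt^{-1}z$ is the \textit{reflection} in $z$. The following lemma adapts the final step of Fr\'econ's argument; compare \cite[Proposition~5.8]{Wa17}.

\begin{lemma}\label{lem.reflection}
Let $x,z\in G$ be independent over $A=\acl(A)$. If $\rk(z/A)\ge2$ and $\rk(zx^{-1}z/A)\le\rk(x/A)$, then $x$ is generic over $A$.
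\end{lemma}
\begin{proof}
Suppose that $p=\tp(x/A)$ is not generic. Let $\Sigma\le G\times G$ be its stabilizer for the action $(u,v)\cdot t=utv^{-1}$. Let $z_1$ realize $\tp(z/A)$ independently from $z$ over $A$. Then
\[s_{z_1}^{-1}s_z(t)=z_1z^{-1}\,t\,z^{-1}z_1.\]
Lemma~\ref{lem.stab}, applied to the group of all maps $t\mapsto ut^{\pm1}v^{-1}$, shows that
\[(u,v):=(z_1z^{-1},\,z_1^{-1}z)\in\Sigma.\]
Both $u$ and $v$ have rank at least $2$ over $A\cup\{z\}$. Hence both projections of $\Sigma$ have rank at least $2$, and so they equal $G$.

It follows that $\Sigma\cap(G\times1)$ is normal in $G\times 1$. It is proper because $p$ is not generic, so it is trivial. Likewise $\Sigma\cap(1\times G)$ is trivial. Thus $\Sigma$ is the graph of an $A$-definable automorphism $\alpha$ of $G$ with $\alpha(u)=v$.

Define $\beta(t)=z\alpha(t)z^{-1}$. Then $\beta(u)=zz_1^{-1}=u^{-1}$, and $\beta\ne1$ since $G$ has no involutions. The fixed subgroup of $\beta^2$ is definable over $A\cup\{z\}$ and contains $u$, so it has rank at least $2$ and equals $G$. Therefore $\beta$ has order $2$, contrary to Fact~\ref{fact.bad}.
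\end{proof}

\begin{proposition}\label{prop.four}
For $(x,y)\in G^2$, put
\[\tau(x,y)=\bigl(\lambda(x),\ \lambda(y),\ \lambda(xy^{-1}),\ \lambda(yx^{-1}y)\bigr).\]
If $(x,y)$ is a generic pair, then $\rk\tau(x,y)=4$.
\end{proposition}
\begin{proof}
Put $E=\acl(xy^{-1},\lambda(x),\lambda(y))$. By Lemma~\ref{lem.three}, it is enough to prove that $\lambda(yx^{-1}y)\notin E$.

The tuple generating $E$ has rank at most $n+2$, so $\rk(x,y/E)\ge n-2$. Let $(x_1,y_1)$ realize $\tp(x,y/E)$ independently from $(x,y)$ over $E$. Since $x_1y_1^{-1}=xy^{-1}$, there is a $g\in G$ with
\[x_1=xg,\qquad y_1=yg.\]
We have $\rk(g/x,y)=\rk(x_1,y_1/E)\ge n-2$, and in particular $g\ne1$. As $\lambda(x)$ and $\lambda(y)$ belong to $E$, both $x$ and $y$ lie in $X_g$. Lemma~\ref{lem.bisector} now gives
\[3n-2\le\rk(x,y,g)\le\rk(g)+\rk(x/g)+\rk(y/g)\le n+2(n-1).\]
Equality holds throughout. Thus $x$ and $y$ are independent over $A=\acl(g)$, and each has rank $n-1\ge 2$ over $A$.

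Suppose that $\lambda(yx^{-1}y)\in E$. Then $yx^{-1}y$ has the same trace as
\[y_1x_1^{-1}y_1=yx^{-1}y\,g,\]
so $yx^{-1}y\in X_g$ and $\rk(yx^{-1}y/A)\le n-1$. By Lemma~\ref{lem.reflection}, $x$ is generic over $A$, a contradiction.
\end{proof}

\subsection{The proof of Theorem~\ref{thm.B}}
Let $\Aut_c(G)$ denote the group of all abstract automorphisms of $G$ that preserve each conjugacy class.

\begin{lemma}\label{lem.free}
The group $\Aut_c(G)$ acts freely on the set of noncommuting pairs.
\end{lemma}
\begin{proof}
Suppose that $\varphi\in\Aut_c(G)$ fixes noncommuting elements $x$ and $y$. Then $\varphi$ normalizes $C(x)$ and $C(y)$. Since $\lambda$ is injective on each Borel subgroup, $\varphi$ fixes both of them pointwise. By Zilber's Indecomposability Theorem, they generate a definable subgroup. This subgroup has rank at least $2$, so it is $G$.
\end{proof}

\begin{lemma}\label{lem.classes}
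Every connected definable group $S$ of automorphisms of $G$ is contained in $\Aut_c(G)$.
\end{lemma}
\begin{proof}
Replacing $S$ by the image of $G\rtimes S$ in $\Aut(G)$, we may assume that $G$ is a normal subgroup of $S$. By Fact~\ref{fact.bad}, $S$ has no involutions. Put $N=N_S^\circ(B)$. The Frattini argument and the connectedness of $S$ give $S=GN$.

An infinite orbit of $N$ on $B$ would be cofinite, so it would contain a nontrivial element together with its inverse. This is ruled out by Fact~\ref{fact.real}. All orbits are therefore finite, and the connected group $N$ centralizes $B$. Since every conjugacy class of $G$ meets $B$, we get $N\le\Aut_c(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
The first assertion is Proposition~\ref{prop.four}. Let $S$ be a definable group of automorphisms, which we may take to be connected. Choose a generic pair $(x,y)$, and let $\varphi\in S$ be generic over it. Then $(x^\varphi,y^\varphi)$ is a generic pair, and by Lemma~\ref{lem.classes} it has the same image under $\tau$ as $(x,y)$. Using Lemma~\ref{lem.free} and then Proposition~\ref{prop.four}, we obtain
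\[\rk S=\rk(x^\varphi,y^\varphi/x,y)\le\rk\bigl(x^\varphi,y^\varphi/\tau(x^\varphi,y^\varphi)\bigr)=2n-4.\qedhere\]
\end{proof}

\section{Simple groups of rank $4$}\label{sec.four}

\begin{setupF}
Let $G$ be a simple group of rank $4$, and fix a Borel subgroup $B$. By Fact~\ref{fact.wiscons}, Section~\ref{sec.traces} applies with $n=4$, and we keep its notation.
\end{setupF}

\subsection{Automorphisms}

\begin{proof}[Proof of Theorem~\ref{thm.A}(1) and (2)]
Let $S$ be a connected definable group of automorphisms of $G$. The image of $G\rtimes S$ in $\Aut(G)$ is connected and contains the inner automorphisms. It has rank at most $4$ by Theorem~\ref{thm.B}, so it consists of the inner automorphisms. This proves (1).

For (2), Proposition~\ref{prop.four} shows that the image of $\tau\colon G^2\to B^4$ is generic. Since $G^2$ has rank $8$, the fiber through a generic pair has rank at most $4$. By definability of rank, every model then contains a noncommuting pair $(x,y)$ whose fiber has rank at most $4$.

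The $G$-orbit of a noncommuting pair has rank $4$, so this fiber contains only finitely many such orbits. The group $\Aut_c(G)$ preserves the fiber and permutes these orbits. By Lemma~\ref{lem.free}, the stabilizer of the orbit of $(x,y)$ is the group of inner automorphisms, which therefore has finite index.
\end{proof}

\subsection{Central extensions}
Let $H$ be a quasisimple group of finite Morley rank with center $Z$ and $H/Z=G$. It is connected, since $H=H^\circ Z$ and $H$ is perfect. Write $\widetilde B$ for the preimage of $B$ in $H$.

We use the convention $[x,y]=x^{-1}x^y$. For $x,y\in G$, let $\{x,y\}\in H$ be the commutator of a lift of $x$ and a lift of $y$. It does not depend on the lifts.

Suppose that $\widetilde B$ is abelian. Then commuting elements of $G$ have commuting lifts. Consequently, for all $x,y,x_1,y_1\in G$,
\begin{equation}\label{eq.cosets}
\begin{aligned}
\{x_1,y\}=\{x,y\}&\iff[x_1,y]=[x,y]\iff x_1\in C(y)x,\\
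\{x,y_1\}=\{x,y\}&\iff[x,y_1]=[x,y]\iff y_1\in C(x)y.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem.commutator}
Assume that $\widetilde B$ is abelian. Let $(x,y)$ be a generic pair in $G$, and put $g=[x,y]$ and $h=\{x,y\}$. Then
\begin{enumerate}
\item $\rk(h)=\rk(g)=4$ and $\rk(x/g)=3$;
\item $\acl(x)\cap\acl(g)=\acl(\emptyset)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c\in C(y)$ be generic over $(x,y)$, and put $z=cx$. Then $x$ is generic over $(y,c)$, so $(z,y)$ and $(c^2x,y)$ are generic pairs. By \eqref{eq.cosets}, both have lifted commutator $h$. Thus the three elements
\[x,\qquad z,\qquad c^2x=zx^{-1}z\]
have the same type over $(y,h)$. Let $r$ be their common rank over $h$.

The coset $C(y)x$ is definable over $(y,g)$, and $z$ is generic in it over $(x,y)$. Hence $\rk(x/y,h)=\rk(z/y,h)=1$. The same argument with the roles of $x$ and $y$ exchanged gives $\rk(y/x,h)=1$.

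Next, $y$ is the only element of $C(zx^{-1})\cap C(x)y$, because $C(zx^{-1})=C(y)$ and $C(x)\cap C(y)=1$. Since $C(x)y$ is definable over $(x,h)$, we can recover $(y,c)$ from $(x,z,h)$. Therefore
\[\rk(z/x,h)=\rk(y,c/x,h)=2,\]
and $r\ge2$. If $r=2$, then $x$ and $z$ are independent over $\acl(h)$, and Lemma~\ref{lem.reflection} makes $x$ generic over $h$, which is absurd. So $r\ge3$, and
\[8=\rk(x,y)=\rk(h)+r+1\]
yields $\rk(h)\le4$. On the other hand, $g\neq 1$ and $xg=x^y$, so $x\in X_g$ and $\rk(x/g)\le3$ by Lemma~\ref{lem.bisector}. As $\rk(y/x,g)\le1$, we find that
\[8=\rk(x,y)\le\rk(g)+\rk(x/g)+1\le\rk(h)+3+1\le8.\]
This proves (1).

For (2), observe that $x$ and $z$ are both generic over $(y,g)$ in the coset $C(y)x$, which has degree $1$. They therefore have the same type over $\acl(g)$, and so $\acl(x)\cap\acl(g)\subseteq\acl(z)$. Also, $\rk(y,c/x)=5$ and $y\in C(c)$, which gives $\rk(c/x)=4$. Thus $x$ and $z$ are independent, and $\acl(x)\cap\acl(z)=\acl(\emptyset)$.
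\end{proof}

\begin{proposition}\label{prop.abelian}
If $\widetilde B$ is abelian, then $Z$ is finite.
\end{proposition}
\begin{proof}
Let $x,y_1,y_2$ be independent generic elements of $G$, and put $g_i=[x,y_i]$ and $h_i=\{x,y_i\}$. Over $x$, the elements $g_1$ and $g_2$ are independent of rank $3$, so $\rk(x,g_1,g_2)=10$. Their independence over $x$ also gives $\acl(g_1)\cap\acl(g_2)\subseteq\acl(x)$. By Lemma~\ref{lem.commutator}(2),
\[\acl(g_1)\cap\acl(g_2)=\acl(\emptyset).\]

We know that $\rk(x/g_1)=\rk(x/g_2)=3$. If $\rk(x/g_1,g_2)$ were also $3$, then Fact~\ref{fact.cb} would give $\rk(x)=3$. Hence $\rk(x/g_1,g_2)\le2$, and $\rk(g_1,g_2)=8$. By Lemma~\ref{lem.commutator}(1), $h_1$ and $h_2$ are therefore independent, each of rank $4$.

For a lift $\tilde x$ of $x$, we have $h_i=\tilde x^{-1}\tilde x^{y_i}$, so
\[h_1^{-1}h_2=(\tilde x^{y_1})^{-1}\tilde x^{y_2}=\{x^{y_1},\,y_1^{-1}y_2\}.\]
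The pair $(x^{y_1},y_1^{-1}y_2)$ is generic, and thus $h_1^{-1}h_2$ has rank $4$ as well.

Let $\Sigma\le H$ be the stabilizer of $\tp(h_2/\acl(\emptyset))$ under left translation. By Lemma~\ref{lem.stab}, $\Sigma$ contains $kh_1^{-1}$, where $k$ is a realization of $\tp(h_1/\acl(\emptyset))$ independent from $h_1$. The image of this element in $G$ is generic, so $H=\Sigma Z$. As $H$ is perfect, $H=\Sigma$. This means that $h_2$ is generic in $H$, and so $\rk H=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}(3)]
Put $D=\widetilde B'$. Since $\widetilde B=\widetilde B^\circ Z$, this is the derived subgroup of a connected group, so it is definable and connected. It lies in $Z$ because $B$ is abelian. Proposition~\ref{prop.abelian} applies to $H/D$ and shows that $D=Z^\circ$.

The map $\omega\colon B\times B\to D$ given by $\omega(a,b)=\{a,b\}$ is alternating and bimultiplicative, and its values generate $D$. If $B$ has prime exponent $p$, then so does $G$, and $D$ is an elementary abelian $p$-group. By Fact~\ref{fact.small}, we may now assume that $B$ is divisible. We show that $D=1$.

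Suppose not. The subgroups $\omega(a,B)$ are connected of rank at most $1$, and finitely many of them generate $D$. Choose a minimal generating family, remove one member $\omega(a_0,B)$, and let $Y$ be generated by the others. Then $W=D/Y$ is connected of rank $1$. It is divisible, being the image of $B$ under $\omega(a_0,\cdot)$. Reading $\omega$ modulo $Y$, define a group law on $B\times W$ by
\[(a,u)(b,v)=\bigl(ab,\ uv\,\omega(a,b)\bigr).\]
This group is connected and nilpotent of rank $2$. The commutator of $(a,u)$ and $(b,v)$ is $(1,\omega(a,b)^2)$, so it is nonabelian. It has unbounded exponent, since it maps onto $B$. This contradicts Fact~\ref{fact.small}.
\end{proof}

\begin{remark}
Two questions are left open. In prime exponent, the proof shows that $Z^\circ$ is generated by the commutators in $\widetilde B$, but we do not know whether it can be nontrivial. More importantly, the estimates in Theorem~\ref{thm.B} and Lemma~\ref{lem.commutator} are attained exactly when $n=4$, so they do not contradict the existence of $G$ itself.
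\end{remark}

\section{Connected groups}

It remains to derive the corollaries.

\begin{proof}[Proof of Corollary~\ref{cor.A}]
The group $H/C_H(G)$ is a connected definable group of automorphisms of $G$. By Theorem~\ref{thm.A}(1), $H=GC_H(G)$. The product is direct because $G$ is centerless.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.B}]
We go through the cases of Fact~\ref{fact.five}. The first is conclusion (2). In the second, $Z^\circ(H)=F^\circ(H)$ has rank $1$ and $H/Z(H)$ is simple of rank $4$. By Theorem~\ref{thm.A}(3), both of these groups have prime exponent, so $H$ has bounded exponent. This is conclusion (3).

In the third case, $F^\circ(H)=1$, so $Z(H')$ is finite. If $\rk H'=5$, then conclusion (1) holds. Suppose that $\rk H'=4$, and let $C$ be the kernel of the action of $H$ on the simple group $H'/Z(H')$. Theorem~\ref{thm.A}(1) shows that $H/C$ has rank $4$. Then $C^\circ$ is a normal abelian subgroup of rank $1$, which contradicts $F^\circ(H)=1$.
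\end{proof}

\end{document}
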